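\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Hs}{\mathcal H}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[The optimal number of measurements]{The optimal number of measurements for inverse problems on low-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much stability can be guaranteed for an abstract inverse problem when the unknown lies on an $n$-dimensional manifold and only $m$ linear functionals of the data are measured. Let the forward map be an injective immersion whose derivative is little H\"older of exponent $\beta\in[0,1)$. Then Lipschitz stability can be guaranteed if and only if $m\ge 2n+1$ and $\beta(m-n+1)\ge n$. If only the second condition fails, the supremum of the attainable H\"older exponents is $(m-2n)/(m-n-(n+1)\beta)$. For real analytic forward maps, we show with no injectivity assumption that $2n+1$ random samples are Lipschitz equivalent to the full data.

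We apply these results to Calder\'on's problem for piecewise constant conductivities on an unknown simplicial mesh, with unknown values, in any dimension. We obtain Lipschitz stability from one random voltage and $2n+1$ scalar readings of the current on an arbitrary open part of the boundary, where $n$ is the number of parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a map between Banach spaces, in general nonlinear, and consider the task of recovering $x$ from
\[
F(x)=y.
\]
In severely ill-posed problems, such as Calder\'on's, the dependence of $x$ on $y$ is only logarithmic \cite{Ale,Man}. Lipschitz estimates become available once $x$ is described by finitely many parameters \cite{AV,AS}. Alberti, Arroyo and Santacesaria \cite{AAS} proved a general theorem of this kind. They let $x$ range over a compact subset of an $n$-dimensional manifold with Lipschitz parametrizations, and assume that $F$ is of class $C^1$, injective, and has injective differential. Then the problem is Lipschitz stable, and it remains so if $F(x)$ is replaced by a sufficiently fine discretization $Q_NF(x)$. Their theorem does not bound the number of measurements in terms of $n$.

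There has been much recent progress. For analytic $F$, C\^arstea \cite{Car} showed that uniqueness implies H\"older stability from finitely many measurements, with no control on their number or on the exponent. Alberti, Poletti, Sanna and Santacesaria \cite{APSS}, extending a theorem of Sontag \cite{Son}, showed that $2n+1$ random samples preserve uniqueness in analytic problems, and left stability open. The result closest to ours is due to Alberti, Sanna and Santacesaria \cite{ASS}. They obtain Lipschitz stability from $2n+1$ Gaussian measurements for injective immersions of class $C^2$, and show that under a rank condition one experiment is enough. The number $2n+1$ goes back to Whitney \cite{Whi}. Thus the known count for Lipschitz stability requires more regularity than \cite{AAS}, and it still requires an injective differential.

In this paper we address both restrictions. First, we find the optimal number of measurements on a scale of spaces $c^{1,\beta}$, $0\le\beta<1$, which starts at the class $c^{1,0}=C^1$ of \cite{AAS}. The least number that guarantees Lipschitz stability is
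\begin{equation}\label{eq:count}
m(n,\beta)=\max\{2n+1,\ n-1+\lceil n/\beta\rceil\}.
\end{equation}
So $2n+1$ is the right count exactly when $\beta\ge n/(n+2)$, and in the class $C^1$ there is no bound in terms of $n$. For $2n<m<m(n,\beta)$ we also find the optimal H\"older exponent. Under the regularity assumed in \cite{AAS}, every exponent below $(m-2n)/(m-n)$ is attained by $m$ random measurements, and no choice of $m$ measurements can guarantee a larger one. For comparison, the projection theorem of Hunt and Kaloshin \cite{HK} for sets of box dimension $n$ in Euclidean space gives exponents below $(m-2n)/m$.

Second, for analytic $F$ we remove both injectivity assumptions. Almost surely, $2n+1$ samples control the full data with a Lipschitz bound, so any stability estimate for the full data passes to the samples with the same exponent. This also covers model sets that are singular or have varying dimension. For generic linear projections of semialgebraic subsets of Euclidean space, the corresponding fact is due to Birbrair, Fernandes and Jelonek \cite{BFJ}. We also prove a version for a single experiment.

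We then turn to Calder\'on's problem for piecewise constant conductivities. Lipschitz stability is known for a given partition \cite{AV}, and for a polygonal or polyhedral inclusion \cite{BF,BFVlayer,ABFV,Han,Dai}. The case treated in \cite{AAS} is one triangle of known conductivity. For an unknown tetrahedral partition, Lipschitz stability was proved for the Helmholtz equation in \cite{BHFV}, and the wish to extend this to conductivities motivates \cite{BFVdiff}. Harrach \cite{Har} recently proved uniqueness from one random current for piecewise polynomial conductivities on unknown polyhedral subdivisions. We prove Lipschitz stability when the mesh, its combinatorial type and the values are all unknown, from one experiment and $2n+1$ numbers. As far as we know, this estimate is new even if the whole Dirichlet-to-Neumann map is given.

Section~\ref{sec:abs} contains the abstract results and Section~\ref{sec:appl} the application. The abstract results are proved in Sections~\ref{sec:pf1} and~\ref{sec:pf2}, and the estimate for Calder\'on's problem in Section~\ref{sec:cald}. Section~\ref{sec:concl} lists what remains open.

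\section{Abstract stability results}\label{sec:abs}

All spaces are real, and Gaussian measures are centred. We denote by $X$ and $Y$ two Banach spaces, and by $\Hs^m$ the $m$-dimensional Hausdorff measure.

\subsection{The measurements}
We draw the measurements from a prescribed family of functionals.

\begin{hypothesis}\label{hyp}
Let $\widetilde Y\subseteq Y$ be a closed subspace and $W$ be a connected open subset of a separable Hilbert space $Z$, possibly of finite dimension. Let $w\mapsto\ell_w$ be a real analytic map from $W$ to $Y^*$ such that no nonzero $y\in\widetilde Y$ is annihilated by every $\ell_w$. The points $w_1,\dots,w_m\in W$ are independent, their laws are absolutely continuous with respect to a nondegenerate Gaussian measure on $Z$, and
\[
Qy=(\ell_{w_1}(y),\dots,\ell_{w_m}(y))\in\R^m .
\]
\end{hypothesis}

We call $Q$ \emph{Gaussian} if $W=Z$, the map $w\mapsto\ell_w$ is linear, and the $w_j$ have the same nondegenerate Gaussian law.

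\begin{example}
A Gaussian $Q$ exists whenever $\widetilde Y$ is separable: choose unit functionals $\lambda_k$ separating its points, and let $\ell_w=\sum_k2^{-k}w^{(k)}\lambda_k$ for $w=(w^{(k)})_k\in\ell^2$. Separability is no restriction below, since finitely many charts cover a compact set. Hypothesis~\ref{hyp} also includes the matrix elements $\ell_{(f,g)}(T)=\langle Tf,g\rangle$ of an operator between separable Hilbert spaces, and the point values $\ell_w(y)=y(w)$ of bounded harmonic functions on a domain $W\subseteq\R^d$.
\end{example}

\subsection{Maps of finite regularity}
We use the terminology of \cite{AAS}. An \emph{$n$-dimensional differentiable manifold in $X$} is a set $M\subseteq X$, with the induced topology, together with an atlas $\{(U_i,\varphi_i)\}$ whose transition maps are $C^1$. It is \emph{$\alpha$-H\"older in $X$}, where $\alpha\in(0,1]$, if
\[
\|x-y\|_X\le C|\varphi_i(x)-\varphi_i(y)|^\alpha,\qquad x,y\in U_i .
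\]
We write $F\in C^1(M,Y)$ if every $F\circ\varphi_i^{-1}$ is $C^1$, and $dF_x$ denotes the differential. By \cite[Theorem~2.2]{AAS}, if $M$ is $\alpha$-H\"older and both $F\in C^1(M,Y)$ and all the $dF_x$ are injective, then
\begin{equation}\label{eq:full}
\|x-y\|_X\le C\|F(x)-F(y)\|_Y^\alpha
\end{equation}
on each compact subset of $M$.

\begin{definition}
Let $\beta\in[0,1)$. A map $F\in C^1(M,Y)$ belongs to $c^{1,\beta}(M,Y)$ if, for every $i$, the map $G=F\circ\varphi_i^{-1}$ satisfies $\|G'(\xi)-G'(\eta)\|=o(|\xi-\eta|^\beta)$ as $|\xi-\eta|\to0$, uniformly on compact subsets of $\varphi_i(U_i)$.
\end{definition}

When $m>2n$ and $\beta(m-n+1)<n$, we set
\begin{equation}\label{eq:theta}
\kappa^*=\frac{n-(n+1)\beta}{m-2n}>\beta,\qquad
\theta^*=\frac1{1+\kappa^*}=\frac{m-2n}{m-n-(n+1)\beta}<1 .
\end{equation}
Our first main result is the following.

\begin{theorem}\label{thm:upper}
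Let $M\subseteq X$ be an $n$-dimensional differentiable manifold, $\alpha$-H\"older in $X$, let $K\subseteq M$ be compact, and let $Q$ satisfy Hypothesis~\ref{hyp} with $m\ge2n+1$. Let $\beta\in[0,1)$ and let $F\in c^{1,\beta}(M,Y)$ be such that
\begin{enumerate}
\item $F$ is injective;
\item $dF_x$ is injective for every $x\in M$;
\item $F(x)-F(y)\in\widetilde Y$ for every $x,y\in M$.
\end{enumerate}
Then almost surely there is $C>0$ such that
\begin{equation}\label{eq:main}
\|x-y\|_X\le C|QF(x)-QF(y)|^{\alpha\theta},\qquad x,y\in K,
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $\beta(m-n+1)\ge n$ and $\theta=1$;
\item[(b)] $\beta(m-n+1)<n$, $Q$ is Gaussian and $0<\theta<\theta^*$.
\end{itemize}
\end{theorem}

None of these thresholds can be improved, even if the measurements are designed with full knowledge of $F$.

\begin{theorem}\label{thm:lower}
Let $n,m\ge1$ and $\beta\in[0,1)$. In each of the following cases there are a finite-dimensional space $Y$, a closed ball $K\subseteq\R^n$ and an injective map $F\in c^{1,\beta}(\R^n,Y)$ with injective differential that have the stated property.
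\begin{itemize}
\item[(a)] If $m\le2n$, there is no linear $Q\colon Y\to\R^m$ for which $QF$ is injective on $K$.
\item[(b)] If $m>2n$, $\beta(m-n+1)<n$ and $\theta>\theta^*$, there are no linear $Q\colon Y\to\R^m$ and $C>0$ for which $|x-y|\le C|QF(x)-QF(y)|^\theta$ on $K$.
\end{itemize}
\end{theorem}

Taking $\alpha=\theta=1$ in the two theorems gives \eqref{eq:count}.

\begin{remark}\label{rem:single}
Let $Y=\Lin(H_1,H_2)$ with $H_1,H_2$ separable Hilbert spaces, and let $f\in H_1$ have a nondegenerate Gaussian law. Suppose that, in Theorem~\ref{thm:upper}, $\beta>0$ and all the nonzero operators $F(x)-F(y)$ and $dF_xh$ have infinite rank. Then almost surely $x\mapsto F(x)f$ satisfies (1) and (2) on a neighbourhood of $K$, so the theorem applies to this single experiment. For responses linear in the input, this lowers the $C^2$ regularity required in \cite[Theorem~2.7]{ASS}.
\end{remark}

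\subsection{Analytic maps}
We now work in a parameter space $A\subseteq\R^n$. It need not be connected, and different parameters may describe the same unknown. Finite unions of families of dimension at most $n$ are therefore included, whether or not they intersect.

\begin{theorem}\label{thm:an}
Let $A\subseteq\R^n$ be open, let $K\subseteq A$ be compact, and let $Q$ satisfy Hypothesis~\ref{hyp} with $m\ge2n+1$. Let $F\colon A\to Y$ be real analytic, with $F(x)-F(y)\in\widetilde Y$ for all $x,y\in A$. Then almost surely there is $C>0$ such that
\begin{equation}\label{eq:an}
\|F(x)-F(y)\|_Y\le C|QF(x)-QF(y)|,\qquad x,y\in K.
\end{equation}
\end{theorem}

In particular, the H\"older estimate of \cite{Car} for the full data holds for $2n+1$ samples with the same exponent. In the present setting this provides the deterministic exponent asked for in \cite[\S1.5]{APSS}, and the exponent does not depend on the probability of failure.

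\begin{example}
Theorem~\ref{thm:an} is false for $C^\infty$ maps, whatever $m$ is. Let $\gamma\colon\R\to\R^{m+1}$ be a smooth curve with bounded derivatives whose image is a dense subset of the unit sphere. Put $F(x)=e^{-1/x^2}\gamma(1/x)$ and $F(0)=0$. If $\gamma([1,\infty))$ is dense, the directions of $F(x)-F(0)$, $0<x\le1$, are dense too. Hence \eqref{eq:an} fails on $[0,1]$ for every linear $Q\colon\R^{m+1}\to\R^m$.
\end{example}

For a bounded operator $T$ between Hilbert spaces, define the singular values
\[
s_r(T)=\sup_{\dim N=r}\ \min_{f\in N,\ \|f\|=1}\|Tf\| ,
\]
with $s_r(T)=0$ if there is no subspace of dimension $r$. A single experiment always controls $s_{2n+1}$.

\begin{theorem}\label{thm:one}
Let $H_1,H_2$ be separable Hilbert spaces, let $A\subseteq\R^n$ be open, let $K\subseteq A$ be compact, and let $F\colon A\to\Lin(H_1,H_2)$ be real analytic. If $f\in H_1$ has a nondegenerate Gaussian law, then almost surely there is $C>0$ such that
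\[
s_{2n+1}(F(x)-F(y))\le C\|F(x)f-F(y)f\|_{H_2},\qquad x,y\in K.
\]
\end{theorem}

\section{Stability for the Calder\'on problem}\label{sec:appl}

Let $\Omega\subseteq\R^d$, $d\ge2$, be a bounded connected Lipschitz domain, and let $\Gamma\subseteq\partial\Omega$ be nonempty and relatively open. Let $H_\Gamma$ be the closure in $H^{1/2}(\partial\Omega)$ of the functions supported in $\Gamma$. For $\sigma\in L^\infty(\Omega)$ with a positive lower bound, let $u_\sigma^f\in H^1(\Omega)$ solve
\[
\diver(\sigma\nabla u^f_\sigma)=0\ \text{ in }\Omega,\qquad u^f_\sigma=f\ \text{ on }\partial\Omega .
\]
The local Dirichlet-to-Neumann map $\Lambda_\sigma\colon H_\Gamma\to H_\Gamma^*$ is given by $\langle\Lambda_\sigma f,g\rangle=\int_\Omega\sigma\nabla u_\sigma^f\cdot\nabla u_\sigma^g$.

We consider the following conductivities.
\begin{itemize}
\item A \emph{mesh} is a finite family $\mathcal T$ of closed $d$-simplices in $\Omega$, any two of which are disjoint or meet in a common face.
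\item A mesh is \emph{$\delta$-regular} if its distance from $\partial\Omega$ is at least $\delta$, and any two disjoint faces are at distance at least $\delta$. The faces may have any dimension and may belong to the same simplex.
\item The class $\mathcal K_{n,\delta}$ consists of the functions
\[
\sigma=1+\sum_{T\in\mathcal T}(\gamma_T-1)\chi_T,\qquad \delta\le\gamma_T\le\delta^{-1},
\]
where $\mathcal T$ is any $\delta$-regular mesh with $N_v$ vertices and $N_s$ simplices such that $dN_v+N_s\le n$.
\end{itemize}

\begin{theorem}\label{thm:cald}
Let $f,g_1,\dots,g_{2n+1}\in H_\Gamma$ be independent, with a nondegenerate Gaussian law. Almost surely there is $C>0$ such that
\begin{equation}\label{eq:cald}
\|\sigma-\tilde\sigma\|_{L^1(\Omega)}\le C\sum_{j=1}^{2n+1}|\langle(\Lambda_\sigma-\Lambda_{\tilde\sigma})f,g_j\rangle|,\qquad\sigma,\tilde\sigma\in\mathcal K_{n,\delta}.
\end{equation}
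In particular, $\|\sigma-\tilde\sigma\|_{L^1(\Omega)}\le C'\|\Lambda_\sigma-\Lambda_{\tilde\sigma}\|$ on $\mathcal K_{n,\delta}$, with $C'$ depending only on $\Omega$, $\Gamma$, $n$ and $\delta$.
\end{theorem}

The two conductivities may live on unrelated meshes, and their jumps may be arbitrarily small or zero. As a function of the vertices and the values, the forward map is thus neither injective nor an immersion. This is why we need Theorems~\ref{thm:an} and~\ref{thm:one}.

\begin{remark}
Parameters that are known need not be counted, since the proof applies unchanged when they are frozen. For the triangular inclusion of \cite[Theorem~3.1]{AAS} we have $n=6$, so one voltage and $13$ numbers suffice.
\end{remark}

\section{Proofs: maps of finite regularity}\label{sec:pf1}

\subsection{Random measurements and null sets}
The first lemma adapts the argument of \cite[Theorem~2.5]{ASS} to sets with no smooth structure. We use that the Cameron--Martin space of a nondegenerate Gaussian measure is dense, and that translations by its elements preserve null sets \cite{Bog}.

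\begin{lemma}\label{lem:null}
Let $\mu$ be a nondegenerate Gaussian measure on a separable Hilbert space $Z$, let $W\subseteq Z$ be open, let $Y_1$ be a Banach space, and let $g\in C^1(W\times Y,Y_1)$. Let $S\subseteq Y$ be compact, with $\Hs^m(S)=0$. Then for $\mu$-almost every $w\in W$ there is no $y\in S$ such that $g(w,y)=0$ and $D_wg(w,y)$ has rank at least $m$.
\end{lemma}

\begin{proof}
Fix $(w_0,y_0)\in W\times S$ at which the rank is at least $m$. There are a linear map $L\colon\R^m\to Z$ with values in the Cameron--Martin space and a bounded linear map $P\colon Y_1\to\R^m$ such that $PD_wg(w_0,y_0)L=I$. Choose closed balls $B_1\subseteq W$ and $B_2\subseteq Y$, centred at $w_0$ and $y_0$, such that $\|PD_wg\,L-I\|\le\frac12$ and $\|PD_yg\|\le C$ on $B_1\times B_2$. The set
\[
\mathcal B=\{w\in B_1: g(w,y)=0\text{ for some }y\in S\cap B_2\}
\]
is closed. Since $W\times S$ is a separable metric space, it suffices to show that $\mu(\mathcal B)=0$.

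Fix $w\in Z$. If $w+Lt$ and $w+Lt'$ lie in $\mathcal B$, with corresponding points $y$ and $y'$, then
\begin{align*}
\tfrac12|t-t'|&\le|Pg(w+Lt,y)-Pg(w+Lt',y)|\\
&=|Pg(w+Lt',y')-Pg(w+Lt',y)|\le C\|y-y'\|_Y .
\end{align*}
So $\{t:w+Lt\in\mathcal B\}$ is a Lipschitz image of a subset of $S$, and has Lebesgue measure zero. By Fubini's theorem $\mu(\mathcal B-Lt)=0$ for some $t$. Hence $\mu(\mathcal B)=0$.
\end{proof}

To treat analytic families we use the finite order of vanishing, an idea also found in \cite{FR}.

\begin{lemma}\label{lem:miss}
Let $Q$ satisfy Hypothesis~\ref{hyp}, and let $S\subseteq\widetilde Y\setminus\{0\}$ be compact with $\Hs^m(S)=0$. Then almost surely $S\cap\ker Q=\emptyset$.
\end{lemma}

\begin{proof}
Fix a countable dense set $D\subseteq Z$. Suppose that $Qy=0$ with $y\in S$. The analytic function $w\mapsto\ell_w(y)$ vanishes at each $w_j$ but not identically, and $W$ is connected. Looking at the first nonzero term of its Taylor series at $w_j$, we find $k_j\ge0$ and $v_j\in D$ such that
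\[
\partial_{v_j}^{k_j}\ell_{w_j}(y)=0,\qquad\partial_{v_j}^{k_j+1}\ell_{w_j}(y)\ne0 .
\]
Thus $g(w_1,\dots,w_m,y)=(\partial_{v_j}^{k_j}\ell_{w_j}(y))_{j=1}^m$ vanishes at this point, and its derivative in $(w_1,\dots,w_m)$ has rank $m$. There are countably many such maps $g$. Apply Lemma~\ref{lem:null} to each of them on $W^m\subseteq Z^m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Replace $M$ by a finite union of charts covering $K$. The set of secants $\{F(x)-F(y):x\ne y\}$ is then a countable union of compact subsets of $\widetilde Y\setminus\{0\}$, each a Lipschitz image of a subset of $\R^{2n}$. These sets are $\Hs^m$-null because $m>2n$. By Lemma~\ref{lem:miss}, $QF$ is almost surely injective on $M$.

In the rest of the proof $G=F\circ\varphi_i^{-1}$, and $B\subseteq\varphi_i(U_i)$ is a closed ball.

\smallskip
\emph{Case (a).} The set $S=\{G'(\xi)e:\xi\in B,\ |e|=1\}$ is compact. It lies in $\widetilde Y\setminus\{0\}$ by (2), (3) and the closedness of $\widetilde Y$. Fix $\eta>0$ and put $\eps=\eta h^\beta$; note that $\beta>0$ here. For small $h$, the oscillation of $G'$ on subsets of $B$ of diameter $h$ is at most $\eps$. Hence $S$ is covered by $Ch^{-n}\eps^{1-n}$ sets of diameter at most $C\eps$, with $C$ independent of $h$ and $\eta$. Since
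\[
h^{-n}\eps^{m-n+1}=\eta^{m-n+1}h^{\beta(m-n+1)-n}\le\eta^{m-n+1},
\]
letting $h\to0$ and then $\eta\to0$ gives $\Hs^m(S)=0$. Apply Lemma~\ref{lem:miss} for countably many balls $B$. Almost surely the differential of $QF$ is everywhere injective, and \eqref{eq:full} applied to $QF$ is \eqref{eq:main}.

\smallskip
\emph{Case (b).} Write $\theta=1/(1+\kappa)$, so that $\kappa>\kappa^*>\beta$. For small $r_0>0$, define
\[
\Psi(\xi,e,r)=\int_0^1G'(\xi+sre)e\,ds,\qquad\xi\in B,\quad|e|=1,\quad0\le r\le r_0 .
\]
For $r>0$ we have $\Psi=(G(\xi+re)-G(\xi))/r$. The range of $\Psi$ is a compact subset of $\widetilde Y\setminus\{0\}$. On this set the variance of $\ell_{w_1}(y)$ is continuous and positive. Therefore
\begin{equation}\label{eq:ball}
\mathbb P(|Qy|\le s)\le Cs^m\qquad\text{for all $s>0$ and all $y$ in the range of $\Psi$.}
\end{equation}

The map $\Psi$ is uniformly Lipschitz in $e$. Its other derivatives,
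\[
\partial_\xi\Psi=\frac{G'(\xi+re)-G'(\xi)}r,\qquad\partial_r\Psi=\frac{G'(\xi+re)e-\Psi}r,
\]
are $O(r^{\beta-1})$. Let $\rho=2^{-j}\le r_0$ and $\eps=\rho^\kappa\le\rho^\beta$. Discretize $\xi$ and $r$ with step comparable to $\eps\rho^{1-\beta}$, and $e$ with step comparable to $\eps$. The values of $\Psi$ with $\rho/2\le r\le\rho$ then have an $\eps$-net of cardinality at most
\[
C(\eps\rho^{1-\beta})^{-n}\,\eps^{1-n}\,\frac{\rho^\beta}{\eps}=C\eps^{-2n}\rho^{(n+1)\beta-n}.
\]
By \eqref{eq:ball}, for each integer $L$ the probability that $|Qy|\le L\eps$ at some point of the net is at most $CL^m\rho^{(m-2n)(\kappa-\kappa^*)}$. This is summable in $j$. As in \cite{HK}, we apply the Borel--Cantelli lemma. Doing so for every $L$, and then taking $L\ge\|Q\|+1$, we find that almost surely $|Q\Psi(\xi,e,r)|\ge r^\kappa$ for all $\xi$, all $e$ and all sufficiently small $r$. In other words,
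\[
|QG(\xi)-QG(\xi')|\ge|\xi-\xi'|^{1+\kappa}
\]
whenever $\xi\in B$ and $|\xi-\xi'|$ is small.

Finitely many balls $B$ cover $K$ in the charts, and $M$ is $\alpha$-H\"older. So \eqref{eq:main} holds in an open neighbourhood of the diagonal of $K\times K$. On its compact complement, $|QF(x)-QF(y)|$ has a positive minimum, by injectivity. This proves \eqref{eq:main}. \qed

\smallskip
The proof also justifies Remark~\ref{rem:single}. If $\beta>0$, the secants and the sets $S$ of Case (a) are countable unions of compact $\Hs^r$-null sets for some large $r$. Apply Lemma~\ref{lem:null} to them, with $g(f,T)=Tf$ and $r$ in place of $m$.

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $V=\{1\}\times[0,1]^{n-1}\subseteq\R^n$. We first construct graphs with secants in, or very close to, every direction of an open cone.

\smallskip
\emph{Step 1: a smooth block.} Let $b\colon\R^n\to\R^n\times\R$ be smooth, with
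\[
b(u)=(2u,-u_1)\ \text{ if }u_1\le0,\qquad b(u)=(0,1-u_1)\ \text{ if }u_1\ge\tfrac14 .
\]
Given $v\in V$ and $a=(a',a'')\in[0,1]^n\times[0,1]$, put $t=1/(1+a'')$ and $u=-ta'/2$. Then $u_1\le0$ and $(u+tv)_1\ge t/2\ge\frac14$. Hence
\begin{equation}\label{eq:block}
b(u+tv)-b(u)=(-2u,1-t)=ta,\qquad u,\ u+tv\in[-1,1]^n,\quad t\in[\tfrac12,1].
\end{equation}
In case (a) we set $p=n+1$ and $G=b$. By \eqref{eq:block}, every vector of $V\times[0,1]^p$ is parallel to a secant of the graph of $G$ over $[-1,1]^n$.

\smallskip
\emph{Step 2: the graph in case (b).} Let $k=m-2n$ and $p=n+1+k$, so that $n+p=m+1$. By \eqref{eq:theta} we can choose $\beta<\gamma<\kappa<\kappa^*$ with
\[
\theta(1+\kappa)>1,\qquad(n+1)\gamma+k\kappa<n .
\]
In particular $0<\gamma<1$. For small $\lambda>0$, let $N_1=\lceil\lambda^{-\gamma}\rceil$ and $N_2=\lceil\lambda^{\gamma-\kappa}\rceil$. A \emph{label} is a pair
\[
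(\mu,\nu)\in\{0,\dots,N_1-1\}^p\times\{0,\dots,N_2-1\}^k .
\]
The number of labels is $O(\lambda^{-(n+1)\gamma-k\kappa})=o(\lambda^{-n})$.

Fixing $\lambda$ small, we can therefore build the following tree of cubes, with root $[-3,3]^n$. A cube of generation $j$ has the form $I=c_I+\lambda^j[-3,3]^n$ and has one child for each label. The concentric doubles of its children are pairwise disjoint and lie in $c_I+\lambda^j(2,3)^n$. If the labels leading to $I$ are $(\mu_1,\nu_1),\dots,(\mu_j,\nu_j)$, put
\[
z_I=\sum_{i=1}^jN_1^{-i}\mu_i,\qquad s_I=\sum_{i=1}^jN_2^{-i}\nu_i .
\]
Take $\chi\in C_c^\infty((-2,2)^n)$ equal to $1$ on $[-1,1]^n$. For $j\ge1$ define
\[
G_I(x)=\Big(\frac\lambda{N_1}\Big)^j\Big[\chi(u/3)\,u_1\mu_j+\chi(u)\big(b(u),u_1s_I\big)\Big]\in\R^p,\qquad u=\frac{x-c_I}{\lambda^j},
\]
and let $G=\sum_IG_I$. Within a generation the supports are disjoint, and
\[
|G_I'|\le C\lambda^{\gamma j},\qquad|G_I''|\le C\lambda^{(\gamma-1)j}.
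\]
Since $\sum_j\min\{\lambda^{\gamma j},h\lambda^{(\gamma-1)j}\}\le Ch^\gamma$, we have $G\in C^{1,\gamma}\subseteq c^{1,\beta}$.

Consider the core $c_I+\lambda^j[-1,1]^n$ of $I$. The only terms that do not vanish there are $G_I$ and the first summands belonging to the ancestors of $I$, which are affine on $I$. So on the core
\[
G(x)=\text{const}+x_1z_I+(\lambda/N_1)^j\big(b(u),u_1s_I\big).
\]
Now let $(v,z)\in V\times[0,1]^p$ and $j\ge1$. Expanding first in base $N_1$ and then in base $N_2$, we find a cube $I$ of generation $j$ such that
\[
z=z_I+N_1^{-j}(a,s),\qquad(a,s)\in[0,1]^{n+1}\times[0,1]^k,\qquad|s-s_I|\le\sqrt k\,N_2^{-j}.
\]
By \eqref{eq:block} there are $x,y$ in the core of $I$ and $\tau\in[\lambda^j/2,\lambda^j]$ with $y-x=\tau v$ and $G(y)-G(x)=\tau\big(z_I+N_1^{-j}(a,s_I)\big)$. As $N_1N_2\ge\lambda^{-\kappa}$,
\begin{equation}\label{eq:secant}
(y,G(y))-(x,G(x))=\tau(v,z)+O(\lambda^{(1+\kappa)j}),\qquad|x-y|\ge\lambda^j/2 .
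\end{equation}
Suppose that a linear map $Q$ annihilates $(v,z)$. Letting $j\to\infty$ in \eqref{eq:secant}, and using $\theta(1+\kappa)>1$, we see that the estimate with exponent $\theta$ fails for the map $x\mapsto(x,G(x))$ on $[-3,3]^n$.

\smallskip
\emph{Step 3: all directions.} The cone generated by $V\times[0,1]^p$ has nonempty interior. So its images under finitely many rotations $O_i$ cover $\R^{n+p}$. Take disjoint cubes $K_i=c_i+[-3,3]^n$. Using cut-off functions, choose $F_0\in c^{1,\beta}(\R^n,\R^{n+p})$ such that
\[
F_0(x)=y_i+O_i\big(x-c_i,G(x-c_i)\big)\quad\text{near }K_i,
\]
where the vectors $y_i$ make the sets $F_0(K_i)$ disjoint. Let $\psi\ge0$ be smooth with zero set $\bigcup_iK_i$, and put
\[
F(x)=\big(F_0(x),\psi(x),\psi(x)x\big).
\]
Where $\psi>0$, the point $x$ is a smooth function of the last two components. On $\bigcup_iK_i$, both $F_0$ and its differential are injective. So $F$ is injective and has injective differential.

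Let $K$ be a ball containing all the $K_i$. Since $n+p>m$, every linear map $Q$ into $\R^m$ annihilates a nonzero vector of $\R^{n+p}\times\{0\}$. Hence it annihilates some $(O_i(v,z),0)$ with $(v,z)\in V\times[0,1]^p$. On $K_i$, Step~1 now gives (a) and Step~2 gives (b). \qed

\section{Proofs: analytic maps}\label{sec:pf2}

We use two classical theorems. The ring of germs of real analytic functions along a closed cube of $\R^k$ is Noetherian \cite{Fri}. The second is Hironaka's theorem, in the form of \cite[Corollary~4.9]{BM}. If $g\not\equiv0$ is real analytic on a connected open set $U\subseteq\R^k$, there are a $k$-dimensional analytic manifold $\widehat U$ and a proper surjective analytic map $\pi\colon\widehat U\to U$ with the following property: in suitable coordinates centred at any given point of $\widehat U$, the function $g\circ\pi$ is a monomial times a nonvanishing function.

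\begin{lemma}\label{lem:dir}
Let $U\subseteq\R^k$ be open, let $\Phi\colon U\to Y$ be real analytic, and let $D\subseteq U$ be compact. There is a compact set $S\subseteq Y\setminus\{0\}$, contained in the closed span of $\Phi(U)$, such that $\Hs^{k+1}(S)=0$ and every nonzero element of $\Phi(D)$ is a multiple of an element of $S$.
\end{lemma}

\begin{proof}
We may assume that $D$ is a closed cube on which $\Phi\not\equiv0$. The ideal generated by the germs along $D$ of $\lambda\circ\Phi$, $\lambda\in Y^*$, is generated by finitely many of them, say $g_i=\lambda_i\circ\Phi$. Apply Hironaka's theorem to $g=\sum g_i^2$ on a connected neighbourhood of $D$.

In coordinates $s$ centred at a point of $\pi^{-1}(D)$, we have $g\circ\pi=s^{2a}h(s)$ with $h>0$; the exponents are even because $g\ge0$. Each $g_i\circ\pi$ is $O(|s^a|)$, and is therefore divisible by $s^a$. Consequently $\lambda\circ\Phi\circ\pi$ is divisible by $s^a$ for every $\lambda\in Y^*$. By the Hahn--Banach theorem, the Taylor series of $\Phi\circ\pi$ contains only multiples of $s^a$. So
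\[
\Phi\circ\pi(s)=s^a\Psi(s)
\]
on a small closed coordinate cube, with $\Psi$ analytic near that cube. The map $\Psi$ does not vanish, since $\sum_i(\lambda_i\circ\Psi)^2=h$. Its values lie in the closed span of $\Phi(U)$, since $\{s^a\ne0\}$ is dense.

Finitely many such cubes cover the compact set $\pi^{-1}(D)$. Let $S$ be the union of their images under the corresponding Lipschitz maps $\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:an}}
Apply Lemma~\ref{lem:dir} to $\Phi(x,y)=F(x)-F(y)$, with $D=K\times K$ and $k=2n$. Then $S\subseteq\widetilde Y\setminus\{0\}$ and $\Hs^m(S)=0$. By Lemma~\ref{lem:miss}, almost surely $Q$ does not vanish on $S$. By compactness $\|z\|_Y\le C|Qz|$ for $z\in S$, and hence for all multiples of such $z$. \qed

\subsection{Proof of Theorem~\ref{thm:one}}
Let $r=2n+1$. Let $Y_r$ be the Banach space of bounded multilinear forms on $H_1^r\times H_2^r$ that are alternating in the first $r$ variables. For $T\in\Lin(H_1,H_2)$ define $T^{(r)}\in Y_r$ by
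\[
T^{(r)}(f_1,\dots,f_r;g_1,\dots,g_r)=\det\big(\langle Tf_i,g_j\rangle\big)_{i,j=1}^r .
\]
Then $\|T^{(r)}\|=s_1(T)\cdots s_r(T)$. This is standard in finite dimension, and it follows in general by restricting $T$ to larger and larger finite-dimensional subspaces.

For $\omega\in Y_r$, let $\iota_f\omega$ be the form obtained by inserting $f$ as first argument. If $\omega(f_1,\dots,f_r;g_1,\dots,g_r)\ne0$, then $f\mapsto\iota_f\omega$ is injective on the $r$-dimensional span of the $f_i$. So this linear map has rank at least $r$ for every $\omega\ne0$.

Let $S\subseteq Y_r\setminus\{0\}$ be given by Lemma~\ref{lem:dir} for the analytic map $(x,y)\mapsto(F(x)-F(y))^{(r)}$ on $K\times K$. By Lemma~\ref{lem:null} with $g(f,\omega)=\iota_f\omega$, almost surely $\iota_f\omega\ne0$ for all $\omega\in S$. Hence $\|\omega\|\le C\|\iota_f\omega\|$ on $S$. For $T=F(x)-F(y)$ with $x,y\in K$, expanding the determinant along its first row gives
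\[
s_1(T)\cdots s_r(T)\le C\|\iota_fT^{(r)}\|\le Cr\|Tf\|\,s_1(T)\cdots s_{r-1}(T).
\]
If $s_r(T)>0$ we divide by $s_1(T)\cdots s_{r-1}(T)$. Otherwise there is nothing to prove. \qed

\section{The Calder\'on problem with an unknown mesh}\label{sec:cald}

Curve selection will reduce Theorem~\ref{thm:cald} to a comparison of orders of vanishing along analytic arcs. To make this comparison we cross the interfaces one at a time using singular solutions, following the scheme of \cite{Isa,AV}. We apply the scheme to Taylor coefficients, so that no quantitative unique continuation and no analysis of solutions near edges or vertices is needed.

\subsection{The space of parameters}\label{sub:par}
Fix a combinatorial type, that is, the list of the sets of vertex indices of the simplices. Let $x=((v_i)_i,(\gamma_T)_T)$ collect the vertices and the values $\gamma_T\in(0,2/\delta)$. The vertices define a mesh of the given type if and only if the simplices lie in $\Omega$ and faces with no common vertex have disjoint convex hulls. Indeed, if a point had two different systems of barycentric coordinates, the normalized positive and negative parts of their difference would give a common point of two such faces. This condition is open, and the constraints defining $\mathcal K_{n,\delta}$ select a compact subset.

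There are finitely many types. After adding dummy variables and translating, we may regard the disjoint union of their parameter sets as an open set $A\subseteq\R^n$. Then $\mathcal K_{n,\delta}=\{\sigma_x:x\in K\}$ for a compact set $K\subseteq A$.

Fix $x^0\in A$. Extend the piecewise affine hat functions of its mesh to Lipschitz functions $\psi_i$ with compact support in $\Omega$. For $x$ near $x^0$, the map
\[
\Theta_x=\mathrm{id}+\sum_i(v_i-v_i^0)\psi_i
\]
is a bi-Lipschitz homeomorphism of $\Omega$. It is the identity near $\partial\Omega$, and it maps each simplex of $x^0$ onto the corresponding simplex of $x$. The change of variables $\Theta_x$ turns $\sigma_x$ into the matrix
\[
(\sigma_x\circ\Theta_x)\,(\det D\Theta_x)\,D\Theta_x^{-1}D\Theta_x^{-\top},
\]
which is uniformly elliptic and analytic in $x$ with values in $L^\infty$. Inversion of operators is analytic. So the transformed solution operators of the Dirichlet problem are analytic in $x$, and so is $x\mapsto\Lambda_{\sigma_x}$. Moving partitions are treated as analytic families also in \cite{APSS}.

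\subsection{Orders of vanishing}
Let $t\mapsto(x(t),\tilde x(t))\in A\times A$ be analytic near $t=0$. Write $\sigma_t,\tilde\sigma_t$ for the two conductivities and $\Lambda_t,\tilde\Lambda_t$ for their Dirichlet-to-Neumann maps. A tilde always refers to the second family. Fix an integer $q\ge1$. The \emph{low coefficients} of a smooth function of $t$ are its Taylor coefficients at $0$ of order less than $q$. We write $h_t\equiv\tilde h_t$ if the low coefficients of the two functions agree.

\begin{proposition}\label{prop:arc}
If the low coefficients of $\Lambda_t-\tilde\Lambda_t$ have finite rank, then $\|\sigma_t-\tilde\sigma_t\|_{L^1(\Omega)}=O(|t|^q)$.
\end{proposition}

We need some notation. Let $\Pi$ be the finite set of hyperplanes spanned by the $(d-1)$-dimensional faces, or facets, of the two meshes at $t=0$. A \emph{cell} is a connected component of $\Omega\setminus\bigcup\Pi$. A point of $\Omega$ is \emph{regular} if it lies on exactly one hyperplane of $\Pi$.

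Let $G_t$ denote the inverse of $-\diver(\sigma_t\nabla\cdot)$ with zero Dirichlet condition, and also its kernel. Let $E$ be the fundamental solution of $-\Delta$. Call a family of sources \emph{admissible} if it is a finite sum of terms $\phi$ or $\phi\chi_{T_t}$. Here $T_t$ is a moving simplex of the mesh of $\sigma_t$, and $\phi$ is jointly smooth in space, in $t$ and in any further parameters. After the change of variables $\Theta_{x(t)}$, such a family is smooth in all its parameters with values in $L^\infty(\Omega)$. Hence
\begin{equation}\label{eq:smooth}
\langle G_tg,h\rangle\text{ is smooth in all the parameters if $g$ and $h$ are admissible.}
\end{equation}

Let $U$ be a cell. On each compact subset of $U$, for small $t$, the function $\sigma_t$ equals a constant $a_t^U$, which is analytic in $t$. The kernel
\[
V_t^U(y,z)=G_t(y,z)-E(y-z)/a_t^U
\]
is harmonic in each variable there. By the mean value property, it is recovered by testing against radial mollifiers centred at $y$ and $z$. So it is smooth in $(t,y,z)$ by \eqref{eq:smooth}. Its Taylor coefficients in $t$ are harmonic, hence analytic, on $U\times U$.

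A kernel $N$ has \emph{finite rank} if it is a finite sum of products $\phi(y)\psi(z)$. Equivalently, all the minors $\det(N(y_i,z_l))_{i,l}$ of some fixed size vanish. For an analytic kernel on a product of connected open sets, it is enough to check this on a product of nonempty open subsets. We call the cell $U$ \emph{good} if $a^U_t\equiv\tilde a^U_t$ and the low coefficients of $V_t^U-\tilde V_t^U$ have finite rank.

\begin{lemma}\label{lem:start}
Under the assumption of Proposition~\ref{prop:arc}, there is a good cell.
\end{lemma}

\begin{proof}
Take a small ball $B$ centred on $\Gamma$, with $\overline B\cap\partial\Omega\subseteq\Gamma$. We may assume that on $O=B\cap\Omega$ both conductivities equal $1$ and both changes of variables are the identity. Suppose that $w\in H_0^1(\Omega)$ satisfies $\int_O\nabla w\cdot\nabla\phi=0$ for all $\phi\in C_c^\infty(B)$. Then its extension by zero is harmonic in $B$ and vanishes on an open subset, so $w=0$ in $O$.

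Let $D_tf=(u^f_{\sigma_t}-u^f_{\tilde\sigma_t})|_O$. For $f\in H_\Gamma$, $g\in L^2(O)$ and $\phi\in C_c^\infty(B)$, the weak formulations give
\begin{align*}
\int_O\nabla D_tf\cdot\nabla\phi&=\langle(\Lambda_t-\tilde\Lambda_t)f,\phi|_{\partial\Omega}\rangle,\\
\int_O\nabla(G_t-\tilde G_t)g\cdot\nabla\phi&=-\int_Og\,D_t(\phi|_{\partial\Omega}).
\end{align*}
For the second identity, test the equation for $G_tg$ with $\phi-u_{\sigma_t}^{\phi}\in H^1_0(\Omega)$, and likewise for $\tilde G_tg$. By Section~\ref{sub:par}, $D_tf$ and $(G_t-\tilde G_t)g|_O$ are restrictions of analytic families in $H^1_0(\Omega)$. So we may take Taylor coefficients of any order $j<q$.

By the first identity, the $j$th coefficient of $D_t$ vanishes on the null space of the $j$th coefficient of $\Lambda_t-\tilde\Lambda_t$. It therefore has finite rank. By the second identity, the $j$th coefficient of $(G_t-\tilde G_t)g$ vanishes in $O$ whenever $g$ is orthogonal to the range of that of $D_t$. So the low coefficients of $G_t-\tilde G_t$ have finite rank on $L^2(O)$. Any cell $U$ meeting $O$ has $a_t^U=\tilde a_t^U=1$, and is thus good.
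\end{proof}

\subsection{Crossing an interface}
Let $p$ be a regular point, lying on $\Sigma\in\Pi$. Let $B$ be a ball centred at $p$ such that $\overline{4B}$ lies in $\Omega$ and meets no other hyperplane of $\Pi$. The two open halves $B^\pm$ of $B$ lie in cells $U^\pm$. Put
\[
a_t=a_t^{U^+},\qquad b_t=a_t^{U^-},\qquad k_t=\frac{a_t-b_t}{a_t+b_t}\in(-1,1).
\]
A face of dimension at most $d-2$ lies on two hyperplanes of $\Pi$, so it does not contain $p$. If $p$ lies in a facet of the mesh of $\sigma_0$, let $\Sigma_t$ be the hyperplane spanned by that facet at time $t$. Otherwise $a_t=b_t$, and we let $\Sigma_t=\Sigma$. In both cases, for small $t$, in $3B$ the function $\sigma_t$ equals $a_t$ on the positive side of $\Sigma_t$ and $b_t$ on the negative side. Let $R_t$ be the reflection in $\Sigma_t$, and put
\[
J_t\phi=\frac{\phi-k_t\,\phi\circ R_t}{1-k_t}.
\]
The next lemma is the method of images, with smooth dependence on $t$.

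\begin{lemma}\label{lem:images}
There is a kernel $H_t$ on $2B\times2B$, harmonic in each variable and smooth in $(t,y,z)$, such that
\begin{align}
V_t^{U^+}(y,z)&=\frac{k_t}{a_t}E(y-R_tz)+H_t(y,z)&&\text{on }B^+\times B^+,\label{eq:plus}\\
V_t^{U^-}(y,z)&=-\frac{k_t}{b_t}E(y-R_tz)+(J_t\otimes J_t)H_t(y,z)&&\text{on }B^-\times B^-.\label{eq:minus}
\end{align}
The identities hold on each compact subset for small $t$.
\end{lemma}

\begin{proof}
We omit the subscript $t$. Define an operator $P$, with formal transpose $P^*$, by
\[
Pu=\begin{cases}u,\\(1-k)u+k\,u\circ R,\end{cases}\qquad
P^*\phi=\begin{cases}\phi+k\,\phi\circ R,\\(1-k)\phi,\end{cases}
\]
where the upper line refers to the positive side and the lower line to the negative side. Since $(1-k)/b=(1+k)/a$, for $\phi\in C_c^\infty(2B)$ the function $\sigma^{-1}P^*\phi$ is continuous across the interface, hence Lipschitz. Direct computation gives
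\[
\int\nabla Pu\cdot\nabla\phi=\int\sigma\nabla u\cdot\nabla(\sigma^{-1}P^*\phi)\quad(u\in H^1(\Omega)),\qquad
P\sigma^{-1}P^*\phi=\frac{\phi+k\,\phi\circ R}a .
\]
Therefore $-\Delta PGP^*\phi=(\phi+k\,\phi\circ R)/a$ in $2B$. The kernel of $PGP^*$ is symmetric, so it has the form
\begin{equation}\label{eq:K}
a^{-1}\big(E(y-z)+kE(y-Rz)\big)+H(y,z),
\end{equation}
with $H$ harmonic in each variable. The sources $P_t^*\phi$ are admissible. So \eqref{eq:smooth} and the mean value property show that $H_t(y,z)$ is smooth in $(t,y,z)$.

On the positive side $Pu=u$, which gives \eqref{eq:plus}. On the negative side $JPu=u$, so there $G$ is obtained by applying $J\otimes J$ to \eqref{eq:K}. We have $E(Ry-z)=E(y-Rz)$ and, viewing $R$ as an operator with $R^2=1$,
\[
\frac{(1-kR)^2(1+kR)}{a(1-k)^2}=\frac{1-kR}{b}.
\]
This gives \eqref{eq:minus}.
\end{proof}

\begin{lemma}\label{lem:cross}
If $U^+$ is good, then $U^-$ is good and $\|\sigma_t-\tilde\sigma_t\|_{L^1(B)}=O(|t|^q)$.
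\end{lemma}

\begin{proof}
Note that $R_0=\tilde R_0$. Put
\[
S_t(y,z)=\frac{k_t}{a_t}E(y-R_tz)-\frac{\tilde k_t}{\tilde a_t}E(y-\tilde R_tz).
\]
Let $N$ be a low coefficient of $S_t+H_t-\tilde H_t$. It is analytic, and harmonic in each variable, away from the set $\{y=R_0z\}$. By \eqref{eq:plus} it has finite rank on $B^+\times B^+$. Choosing a nonzero minor of maximal size, we find points $y_i,z_l\in B^+$ and constants $c_{il}$ such that
\begin{equation}\label{eq:skel}
N(y,z)=\sum_{i,l}c_{il}\,N(y,z_l)\,N(y_i,z)\qquad\text{on }B^+\times B^+ .
\end{equation}
The sum is empty if $N=0$. Let $B'\subseteq B$ be a ball centred at $p$ that contains none of the points $R_0y_i$, $R_0z_l$. The right-hand side of \eqref{eq:skel} is analytic on all of $B'\times B'$, and harmonic in $y$. The set $\{y=R_0z\}$ has codimension $d\ge2$, so its complement in $B'\times B'$ is connected, and \eqref{eq:skel} persists there. Thus, for each $z\in B'$, the low coefficients of $S_t(\cdot,z)$ extend to harmonic functions on $B'$.

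Let $D\Subset B'$ be a ball centred at $R_0z$, and let $\phi$ be affine. For small $t$, Green's formula gives
\[
\frac{k_t}{a_t}\phi(R_tz)-\frac{\tilde k_t}{\tilde a_t}\phi(\tilde R_tz)=\int_{\partial D}\big(S_t\,\partial_\nu\phi-\phi\,\partial_\nu S_t\big)\equiv0 .
\]
Take $\phi=1$, and then the coordinate functions. Since $a_t\equiv\tilde a_t$ and $z\in B'$ is arbitrary, we obtain
\begin{equation}\label{eq:jump}
k_t\equiv\tilde k_t,\qquad b_t\equiv\tilde b_t,\qquad k_t(R_t-\tilde R_t)\equiv0 .
\end{equation}
The part of $B$ between $\Sigma_t$ and $\tilde\Sigma_t$ has volume at most $C\sup_B|R_t-\tilde R_t|$. Hence
\[
\|\sigma_t-\tilde\sigma_t\|_{L^1(B)}\le C\Big(|a_t-\tilde a_t|+|b_t-\tilde b_t|+|k_t|\sup_B|R_t-\tilde R_t|\Big)=O(|t|^q).
\]

By \eqref{eq:jump} and the mean value theorem, $k_t\,h_t\circ R_t\equiv\tilde k_t\,h_t\circ\tilde R_t$ for every smooth $h_t$. In particular $S_t\equiv0$ on $B^+\times B^+$. So the low coefficients of $H_t-\tilde H_t$ have finite rank there, and hence on $2B\times2B$. The same observation and \eqref{eq:minus} give
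\[
V_t^{U^-}-\tilde V_t^{U^-}\equiv(J_t\otimes J_t)(H_t-\tilde H_t)\qquad\text{on }B^-\times B^- .
\]
Up to $O(|t|^q)$, the right-hand side is a finite sum of terms $t^j(J_t\phi)(y)(J_t\psi)(z)$ with $\phi,\psi$ smooth. By the Leibniz rule its low coefficients have finite rank. So $U^-$ is good.
\end{proof}

\subsection{Edges and vertices}
Near faces of higher codimension the estimate is purely geometric.

\begin{lemma}\label{lem:cone}
Let $c\ge2$, and let $s,\tilde s$ be bounded measurable functions on $\R^c$, invariant under the positive dilations centred at $v$ and $\tilde v$, respectively. If $|v-\tilde v|\le r/2$, then
\[
\|s-\tilde s\|_{L^1(B(v,3r))}\le C\|s-\tilde s\|_{L^1(B(v,3r)\setminus B(v,r/2))},
\]
where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
We may take $v=0$ and $r=1$. Write $B_\rho=B(0,\rho)$, and let $\|\cdot\|_D$ be the norm of $L^1(D)$. Put $h=s-\tilde s$ and $e(y)=\tilde s(y)-\tilde s(y-\tilde v)$. From $s(y)=s(2y)$ and $\tilde s(y)=\tilde s(2y-\tilde v)$ we get
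\[
h(y)=h(2y)+e(2y),\qquad e(y)=e(2y-\tilde v)+e(2y-2\tilde v).
\]
The second identity gives $\|e\|_{B_1}\le2^{1-c}\|e\|_{B_3}\le\frac12\|e\|_{B_3}$. Together with the first, this yields
\[
\|e\|_{B_1}\le\|e\|_{B_3\setminus B_1}\le(2^c+1)\|h\|_{B_3\setminus B_{1/2}} .
\]
The first identity also gives $\|h\|_{B_{1/2}}\le\frac14(\|h\|_{B_1}+\|e\|_{B_1})$. Absorbing $\frac14\|h\|_{B_{1/2}}$ into the left-hand side concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arc}]
Removing from $\Omega$ the pairwise intersections of the hyperplanes of $\Pi$ leaves a connected set. So any two cells are joined by a finite chain of cells, with consecutive ones adjacent at a regular point. By Lemmas~\ref{lem:start} and~\ref{lem:cross}, every cell is good.

For $p\in\Omega$, let $L$ be the intersection of the hyperplanes of $\Pi$ through $p$, with $L=\R^d$ if there are none, and let $c$ be its codimension. We show by induction on $c$ that the $L^1$ norm of $\sigma_t-\tilde\sigma_t$ on some fixed neighbourhood of $p$ is $O(|t|^q)$. This suffices by compactness, since both conductivities equal $1$ near $\partial\Omega$. The case $c=0$ holds because the cells are good. The case $c=1$ is Lemma~\ref{lem:cross}.

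Let $c\ge2$. Choose coordinates $(y',y'')\in\R^{d-c}\times\R^c$ with $p=0$ and $L=\{y''=0\}$. Put $D=\{|y'|\le r,\ |y''|\le4r\}$, with $r$ so small that $D\subseteq\Omega$ and $D$ meets only those simplices and hyperplanes at $t=0$ that contain $p$. At the points of $D\setminus L$ the codimension is smaller than $c$. By induction and compactness,
\begin{equation}\label{eq:ann}
\|\sigma_t-\tilde\sigma_t\|_{L^1(D\cap\{|y''|\ge r/4\})}=O(|t|^q).
\end{equation}

We claim that for small $t$, on each slice of $D$ with $y'$ fixed, $\sigma_t$ agrees with a function of $y''$ invariant under the dilations centred at some point $v$ with $|v|\le r/4$. This is clear if no simplex contains $p$. Otherwise, let $\tau_0$ be the face that contains $p$ in its relative interior, and let $\tau_t$ be its position at time $t$. Every simplex containing $p$ has $\tau_0$ as a face. Within $D$, its position at time $t$ is defined by the nonnegativity of those barycentric coordinates that vanish on $\tau_t$. So $\sigma_t$ agrees on $D$ with a function invariant under the dilations centred at any point of the affine hull of $\tau_t$. The affine hull of $\tau_0$ is an intersection of hyperplanes of $\Pi$ through $p$, or all of $\R^d$, so it contains $L$. Hence the affine hull of $\tau_t$ contains an affine graph over $L$ that tends to $L$ as $t\to0$. This graph meets each slice in a point with $|y''|=O(|t|)$, which proves the claim.

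The same holds for $\tilde\sigma_t$. Apply Lemma~\ref{lem:cone} on each slice. Since $|v|\le r/4$, it bounds the integral of $|\sigma_t-\tilde\sigma_t|$ over $\{|y''|\le r\}$ by a constant times the integral over $\{r/4\le|y''|\le4r\}$. Integrating in $y'$ and using \eqref{eq:ann} completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cald}}
Let $r=2n+1$ and, for $x,\tilde x\in A$, put
\[
\Phi(x,\tilde x)=\Lambda_{\sigma_x}-\Lambda_{\sigma_{\tilde x}},\qquad
\xi=\big(\langle\Phi f,g_j\rangle\big)_{j=1}^r,\qquad
\varrho(x,\tilde x)=\|\sigma_x-\sigma_{\tilde x}\|_{L^1(\Omega)} .
\]
Let $K'\subseteq A$ be a compact neighbourhood of $K$. Apply Theorem~\ref{thm:one} to $x\mapsto\Lambda_{\sigma_x}$. Then, conditionally on $f$, apply Theorem~\ref{thm:an} to $x\mapsto\Lambda_{\sigma_x}f$. Almost surely,
\begin{equation}\label{eq:sr}
s_r(\Phi)\le C|\xi|\qquad\text{on }K'\times K'.
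\end{equation}
Fix $f$ and the $g_j$ for which this holds.

The volume of the intersection of two simplices is a semialgebraic function of their vertices. This follows from the Tarski--Seidenberg theorem, because the intersection can be triangulated with a bounded number of simplices. Hence $\varrho$ is semialgebraic on every product of balls contained in $A$, and the set
\[
\mathcal S=\{(x,\tilde x,\eps)\in A\times A\times\R:\ |\xi(x,\tilde x)|<\eps\,\varrho(x,\tilde x)\}
\]
is semianalytic.

Suppose that \eqref{eq:cald} fails for every $C$. Then the closure of $\mathcal S$ contains a point of $K\times K\times\{0\}$. The curve selection lemma \cite{Loj} states that each point in the closure of a semianalytic set is the value at $t=0$ of an analytic curve that lies in the set for small $t>0$. Along such a curve,
\begin{equation}\label{eq:contra}
|\xi(t)|<\eps(t)\varrho(t)\quad\text{for small }t>0,\qquad\eps(0)=0 .
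\end{equation}

Suppose first that $\xi(t)$ vanishes identically. Then $\Phi(t)$ has finite rank for each small $t>0$, by \eqref{eq:sr}. Proposition~\ref{prop:arc}, applied to a constant arc with $q=1$, gives $\varrho(t)=0$. This contradicts \eqref{eq:contra}.

Otherwise $\xi(t)$ vanishes at $0$ to a finite order $q$, and $q\ge1$ by \eqref{eq:contra}. Write $\Phi(t)=\sum_jt^j\Phi_j$. We claim that $\Phi_j$ has finite rank for $j<q$. If not, let $j<q$ be the first index for which the rank is infinite. The space $\bigcap_{i<j}\ker\Phi_i$ has finite codimension, so it contains an $r$-dimensional subspace on which $\Phi_j$ is injective. Thus $s_r(\Phi(t))\ge ct^j$ for small $t>0$, whereas \eqref{eq:sr} gives $s_r(\Phi(t))=O(t^q)$. This proves the claim.

Proposition~\ref{prop:arc} now gives $\varrho(t)=O(t^q)$. By \eqref{eq:contra}, $|\xi(t)|=o(t^q)$, which contradicts the definition of $q$. So \eqref{eq:cald} holds. The last assertion of the theorem follows by fixing one choice of $f$ and the $g_j$ for which it holds. \qed

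\section{Conclusions}\label{sec:concl}

For injective immersions, the stability that $m$ linear measurements can guarantee is determined by the dimension of the manifold and the regularity of the forward map. For analytic maps, $2n+1$ random samples lose only a constant factor, with no injectivity assumption. For conductivities on an unknown mesh this leads to Lipschitz stability from a single experiment. The following points are not settled here.

\begin{itemize}
\item Theorems~\ref{thm:upper} and~\ref{thm:lower} do not decide whether the exponent $\theta^*$ itself is attained.
\item For the classical H\"older class $C^{1,\beta}$, $0<\beta<1$, the inclusions $c^{1,\beta}\subseteq C^{1,\beta}\subseteq c^{1,\beta'}$ for $\beta'<\beta$ show that \eqref{eq:count} is still the optimal count, unless $n/\beta$ is an integer larger than $n+1$. In that case one more measurement may be needed.
\item Our constants are not explicit. In particular, the proof of Theorem~\ref{thm:cald} gives no bound on their growth with $n$ and $1/\delta$.
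\item Theorem~\ref{thm:cald} does not cover meshes that degenerate or reach $\partial\Omega$. Also, the lower bounds of Theorem~\ref{thm:lower} concern the abstract problem, and fewer than $2n+1$ well-chosen numbers might suffice for Calder\'on's problem.
\end{itemize}

\end{document}
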